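\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the Dirac-type theorem for\\ arbitrary Hamiltonian $H$-linked digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $H$ be a digraph with $k$ arcs and no isolated vertices. A digraph is arbitrary Hamiltonian $H$-linked if it contains a spanning subdivision of $H$ for every choice of branch vertices and every choice of path lengths $n_1,\ldots,n_k\geq4$ with the correct sum. Cheng, Wang and Yan proved that minimum semi-degree $n/2+k$ forces this property when the order $n$ is large. They also allowed $k$ to be linear in $n$ when the short paths have small total length.

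We give a short proof of both results that quotes only Hall's theorem. It applies whenever $n\geq M\sum_i\min\{n_i,k\}$, where $M$ is an absolute constant. In particular, $n\geq Mk^2$ suffices for all choices of lengths, and the order $k^2$ is best possible.
\end{abstract}

\section{Introduction}

Let $D$ be a digraph of order $n$ without loops or parallel arcs, and let $H$ be a digraph with arcs $e_1,\ldots,e_k$, some of which may be loops. An \emph{$H$-subdivision} in $D$ consists of an injection $f:V(H)\to V(D)$ and, for each arc $e_i=uv$, a directed path from $f(u)$ to $f(v)$ (a cycle if $u=v$). The interiors of these paths must be disjoint from each other and from $f(V(H))$. Call the integers $n_1,\ldots,n_k$ \emph{admissible} if they are all at least $4$ and $\sum_i(n_i-1)=n-|V(H)|$. This identity says that a subdivision whose $i$th path has $n_i$ arcs is spanning.

Kostochka and Yu \cite{KY} studied the minimum degree needed in a graph to extend every $f$ to a subdivision. Coll, Magnant and Salehi Nowbandegani \cite{CMS} obtained spanning subdivisions with prescribed large path lengths under a degree sum condition. For digraphs the natural parameter is the minimum semi-degree $\delta^0(D)=\min\{\delta^+(D),\delta^-(D)\}$. If $H$ consists of $k$ disjoint arcs and $n$ is large, then $\delta^0(D)\geq n/2+k-1$ suffices to extend $f$, by K\"uhn and Osthus \cite{KO}, and the subdivision can be made spanning, by K\"uhn, Osthus and Young \cite{KOY}.

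Following Cheng, Wang and Yan \cite{CWY}, we call $D$ \emph{arbitrary Hamiltonian $H$-linked} if, for all admissible $n_1,\ldots,n_k$, every injection $f$ extends to an $H$-subdivision with these path lengths. We call $D$ \emph{$(\alpha,\beta)$-arbitrary Hamiltonian $H$-linked} if this holds for all admissible lengths with $\sum_{n_i<\alpha n}n_i\leq\beta n$. From now on $H$ has $k\geq1$ arcs and no isolated vertices.

\begin{theorem}[\cite{CWY}]\label{fixed}
For every $H$ there is $C_0$ such that every digraph $D$ of order $n\geq C_0$ with $\delta^0(D)\geq n/2+k$ is arbitrary Hamiltonian $H$-linked.
\end{theorem}

\begin{theorem}[\cite{CWY}]\label{linear}
There are $\alpha_0,\beta_0\in(0,1)$ such that for all $\alpha\in(0,\alpha_0]$ and $\beta\in(0,\beta_0]$ some $C_0$ has the following property. For every $H$, every digraph $D$ of order $n\geq C_0k$ with $\delta^0(D)\geq n/2+k$ is $(\alpha,\beta)$-arbitrary Hamiltonian $H$-linked.
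\end{theorem}

We give a short proof of a statement that contains both theorems.

\begin{theorem}\label{main}
There is an absolute constant $M$ with the following property. Let $D$ be a digraph of order $n$ with $\delta^0(D)\geq n/2+k$, and let $n_1,\ldots,n_k$ be admissible lengths with
\[
n\geq M\sum_{i=1}^k\min\{n_i,k\}.
\]
Then every injection $f:V(H)\to V(D)$ extends to a spanning $H$-subdivision whose $i$th path has length $n_i$ for each $i$.
\end{theorem}

Theorem \ref{fixed} follows with $C_0=Mk^2$. For Theorem \ref{linear}, take $\alpha_0=1/2$, $\beta_0=1/(2M)$ and $C_0=4M/\alpha$. Since $\sum_i n_i\leq n+k\leq2n$, at most $2/\alpha$ of the lengths are at least $\alpha n$. Hence $\sum_i\min\{n_i,k\}\leq\beta n+2k/\alpha\leq n/M$.

We keep from \cite{CWY} the division into a non-extremal and an extremal case. We also keep their outline for the non-extremal case, which rests on the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. A greedy choice replaces their probabilistic lemmas, and one switching replaces their use of the Hamiltonicity theorem for robust outexpanders \cite{KOT}. The idea of combining an absorber of logarithmic size with a cover by few cycles comes from Lo and Patel \cite{LP}. Wang, Wei and Yan \cite{WWY} recently placed one such absorber on each long path to find subdivisions with prescribed lengths in robust outexpanders. Their theorem does not cover the extremal case.

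The main saving is in the extremal case, which occupies most of \cite{CWY}. We use the same four vertex classes, which also appear in \cite{DKMOT}, but regard each vertex as a step of a walk on two points. Exceptional vertices, connections and balancing can then be treated once for all the extremal configurations. What remains is a parity count in one case and the halving of a circle in the other. An exchange argument of the kind used by Sauer and Spencer \cite{SS} turns the walks into cycles of $D$.

The degree bound and the condition $n_i\geq4$ are shown to be sharp in \cite{CWY}. The following example concerns the order of $D$.

\medskip
\noindent\emph{Remark.} The bound $Mk^2$ is best possible up to the value of $M$. Let $k\geq4$ be even and let $n=k(k+2)$. Take disjoint sets $S,T,Z,A,B$ of sizes $k$, $k$, $k+2$, $k^2/2-k-1$ and $k^2/2-1$. Let $D$ have all arcs on their union except those from $A\cup S$ to $B$ and those from $B$ to $A\cup T$. Then $\delta^0(D)=n/2+k$. Consider $k$ disjoint paths of length $k+1$ from $S$ to $T$. A path that meets $B$ uses two vertices of $Z$. So the paths cover at most $(k/2+1)(k-2)<|B|$ vertices of $B$, and cannot span $D$.

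\medskip
Replacing each edge of a graph by two opposite arcs gives Wang's conjecture, as stated in \cite{CWY}, for $n\geq Mk^2$.

\begin{corollary}
Let $G$ be a graph of order $n\geq Mk^2$ with minimum degree at least $n/2+k$. Given disjoint edges $e_1,\ldots,e_k$ and integers $n_1,\ldots,n_k\geq5$ with sum $n$, there are $k$ disjoint cycles in $G$ such that the $i$th has length $n_i$ and contains $e_i$.
\end{corollary}

\noindent\textbf{Organization.} Section 2 fixes notation, reduces Theorem \ref{main} to a statement about cycles and outlines the argument. Subsections 3.1 and 3.2 treat the non-extremal and extremal cases. Section 4 poses a problem.

\section{Preparations for Theorem \ref{main}}

\subsection{Definitions and notations}

Paths and cycles are directed, and disjoint means vertex-disjoint. We put $V=V(D)$ and write $u\to v$ if $uv$ is an arc. The out- and in-neighbourhoods of $v$ are $N^+(v)$ and $N^-(v)$. For $X,Y\subseteq V$, which may overlap, $e(X,Y)$ counts the arcs from $X$ to $Y$. For a function $g$ on $V$ we put $g(X)=\sum_{v\in X}g(v)$. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

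Hall's theorem \cite{Hall} says that a bipartite graph with sides of equal size has a perfect matching if every subset $S$ of the first side has at least $|S|$ neighbours.

Fix absolute constants $1/M_0\ll\varepsilon\ll1/K\ll1$, chosen from right to left. A digraph of order $n$ is \emph{stable} if $e(X,Y)\geq\varepsilon n^2$ whenever $|X|,|Y|\geq(1/2-\varepsilon)n$.

\subsection{Overview of the proof of Theorem \ref{main}}

The standard device of identifying the two ends of each path leads to the following statement.

\begin{theorem}\label{cycles}
Let $n=n_1+\cdots+n_k$, where each $n_i\geq4$ and $n\geq M_0\sum_i\min\{n_i,k\}$. Let $D$ be a digraph of order $n$ with
\[
\delta^0(D)\geq n/2\qquad\text{and}\qquad\delta^+(D)+\delta^-(D)\geq n+k,
\]
and let $R=\{w_1,\ldots,w_k\}$ be a set of $k$ vertices, called roots. Then $D$ has disjoint cycles $C_1,\ldots,C_k$ with $w_i\in C_i$ and $|C_i|=n_i$.
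\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{cycles}]
Put $M=2M_0$. Suppose that the $i$th path is to run from $s_i$ to $t_i$. Let $S=\{s_1,\ldots,s_k\}$, $T=\{t_1,\ldots,t_k\}$ and $F=S\cup T=f(V(H))$. Form $D'$ from $D-F$ by adding vertices $w_1,\ldots,w_k$ with all arcs between them. In $D-F$, give $w_i$ the out-neighbours of $s_i$ and the in-neighbours of $t_i$. The order of $D'$ is $n'=n-|F|+k=\sum_i n_i\geq n/2$, and
\[
\delta^+(D')\geq n/2+k-|F\setminus T|,\qquad \delta^-(D')\geq n/2+k-|F\setminus S|.
\]
(Each $w_i$ has both degrees at least $n/2+2k-|F|$, and $|S|,|T|\leq k$.) The sets $F\setminus T$ and $F\setminus S$ are disjoint, and each has size at most $\min\{k,|F|\}\leq(k+|F|)/2$. Hence $\delta^+(D')+\delta^-(D')\geq n'+k$ and $\delta^0(D')\geq n'/2$. The cycles that Theorem \ref{cycles} gives in $D'$ correspond to the required paths in $D$.
\end{proof}

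\noindent\textbf{Non-extremal case.} If $D$ is stable, we build the short cycles greedily and start each long cycle with a few absorbing arcs. We cover the other vertices by a bounded number of paths, cut these to size and absorb them.

\medskip
\noindent\textbf{Extremal case.} Otherwise almost all vertices lie in classes $W_{ab}$ with $a,b\in\{0,1\}$, and almost all arcs from $W_{ab}$ to $W_{bc}$ are present. A vertex of $W_{ab}$ is thus a step from $a$ to $b$, and we look for closed walks, which we call rings. We first put the roots into short rings. We then arrange that the other vertices make equally many steps up and down, so that they also split into short rings. Finally we merge rings to reach the lengths $n_i$.

\section{Proof of Theorem \ref{cycles}}

We assume the hypotheses of Theorem \ref{cycles} throughout. In particular $n\geq M_0k$.

\subsection{Non-extremal case}

Suppose that $D$ is stable.

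\subsubsection{Connecting and absorbing}

The first lemma is immediate from stability and $\delta^0(D)\geq n/2$.

\begin{lemma}[Connecting Lemma]\label{connect}
Let $u,v\in V$, and let $Q\subseteq V$ with $|Q|\leq\varepsilon n$. Then $D-Q$ has at least $\varepsilon n^2$ arcs from $N^+(u)$ to $N^-(v)$, and at least $\varepsilon n^2$ arcs from $N^-(u)$ to $N^+(v)$.
\end{lemma}

An arc $pq$ \emph{absorbs} $(u,v)$ if $p\to u$ and $v\to q$, so that a path from $u$ to $v$ can be inserted between $p$ and $q$. An \emph{absorber} is a set of disjoint arcs such that every pair in $V\times V$ is absorbed by one of them.

\begin{lemma}[Absorbing Lemma]\label{absorb}
If $|Q|\leq\varepsilon n/2$, then $D-Q$ contains an absorber with at most $\lceil3\varepsilon^{-1}\ln n\rceil$ arcs.
\end{lemma}

\begin{proof}
Choose the arcs one at a time. By Lemma \ref{connect}, each pair is absorbed by at least $\varepsilon n^2$ arcs disjoint from $Q$ and from the earlier arcs. So one such arc absorbs at least an $\varepsilon$-fraction of the pairs not yet absorbed. After the stated number of steps no pair is left.
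\end{proof}

\subsubsection{Path-Covering}

\begin{lemma}[Path-Covering Lemma]\label{cover}
If $|Q|\leq\varepsilon n$, then the vertices of $D-Q$ can be covered by at most $4/\varepsilon$ disjoint paths of $D-Q$.
\end{lemma}

\begin{proof}
We work in $D'=D-Q$, which has $\delta^0(D')\geq(1/2-\varepsilon)n$. Suppose that a set $S$ has fewer than $|S|$ out-neighbours, and let $T$ be the set of vertices with no in-neighbour in $S$. Then $|S|>\delta^0(D')$ and $|T|>|V(D')\setminus S|$. In particular $T\neq\emptyset$, so $|V(D')\setminus S|\geq\delta^0(D')$. Now $e(S,T)=0$ contradicts stability. By Hall's theorem there is therefore a permutation $\sigma$ of $V(D')$ with $v\to\sigma(v)$ for all $v$.

Choose $\sigma$ so that the length $c$ of its shortest cycle is as large as possible and, subject to this, it has as few cycles of length $c$ as possible. It suffices to show that $c\geq\varepsilon n/4$. Suppose not, and let $x$ lie on a cycle $Z$ of $\sigma$ of length $c$. Stability, applied to $\sigma^{-1}(N^+(x))$ and $\sigma(N^-(\sigma(x)))$, gives at least $\varepsilon n^2$ pairs $(p,q)$ with
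\[
x\to\sigma(p),\qquad p\to\sigma(q),\qquad q\to\sigma(x).
\]
At most $(3c+1)n<\varepsilon n^2$ pairs have $p\in Z$, or $q\in Z$, or $p=\sigma^j(q)$ for some $0\leq j\leq c$. Take any other pair, and use the three displayed arcs as the new arcs out of $x,p,q$. If $p$ and $q$ lay on different cycles, then three cycles have become one. Otherwise $Z$ and the cycle through $p,q$ have become two cycles, both longer than $c$. Either outcome contradicts the choice of $\sigma$.
\end{proof}

\subsubsection{Completion of the non-extremal case}

Let $t=\lfloor4/\varepsilon\rfloor$. We build disjoint cycles $C_i\ni w_i$ in turn, avoiding the other roots. If $n_i\leq n^{1/3}$, grow a path with $n_i-2$ vertices greedily from $w_i$, and close it by Lemma \ref{connect} to a cycle of length $n_i$. Otherwise take $t$ disjoint absorbers from Lemma \ref{absorb}, and use Lemma \ref{connect} to join $w_i$ and all their arcs into a cycle. This cycle has length $O(\varepsilon^{-2}\ln n)\leq n^{1/3}$. Both lemmas apply at every stage, since the number of vertices used is at most
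\[
\sum_i\min\{n_i,n^{1/3}\}\leq\max\{n/M_0,\,n^{2/3}\}\leq\varepsilon n/2.
\]

Cover the remaining vertices by at most $t$ paths, using Lemma \ref{cover}. List these vertices path after path, and cut the list into intervals of sizes $n_i-|C_i|$. The $i$th interval consists of at most $t$ paths. Insert them into $C_i$, using a different absorber for each. This proves Theorem \ref{cycles} for stable $D$.

\subsection{Extremal case}

Suppose that $D$ is not stable. The letters $a,b$ denote elements of $\{0,1\}$, and $\bar a=1-a$. Given partitions $V=X_0\cup X_1=Y_0\cup Y_1$ and a set $E\subseteq V$, define the \emph{classes}
\[
W_{ab}=(Y_a\cap X_b)\setminus E.
\]
For $a\neq b$, an \emph{$ab$-arc} is an arc of $D-E$ from $X_a$ to $Y_b$. Arcs of these two kinds are \emph{crossing}.

\begin{lemma}\label{structure}
There are such partitions with $|X_0|=|Y_1|=\lceil n/2\rceil$, and a set $E\supseteq R$ of size $m\leq n/K$, with the following properties.
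\begin{itemize}
\item[(A)] Each vertex of $X_a\setminus E$ sends arcs to all but at most $m$ vertices of $Y_a$. Each vertex of $Y_a\setminus E$ receives arcs from all but at most $m$ vertices of $X_a$.
\item[(B)] Each nonempty class has at least $Km$ vertices. If there is an $ab$-arc, then there are at least $Km$ disjoint $ab$-arcs.
\end{itemize}
\end{lemma}

\begin{proof}
Take two sets that violate stability. By adding or deleting vertices we obtain sets $X_0,Y_1$ of size $\lceil n/2\rceil$ with $e(X_0,Y_1)\leq4\varepsilon n^2$. A vertex of $X_0$ has out-degree at least $|Y_0|$, so it misses no more vertices of $Y_0$ than it has out-neighbours in $Y_1$. Likewise a vertex of $Y_1$ is missed by no more vertices of $X_1$ than it has in-neighbours in $X_0$. Hence at most $8\varepsilon n^2$ pairs in $(X_0\times Y_0)\cup(X_1\times Y_1)$ are not arcs. At most $16\sqrt\varepsilon n$ vertices lie in more than $\sqrt\varepsilon n$ of these pairs. Start with a set $E$ of size $\lceil17\sqrt\varepsilon n\rceil$ that contains these vertices and $R$. Then (A) holds, and it still holds if $E$ is enlarged.

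Property (B) concerns six families: four classes and two kinds of arcs. While it fails for one of them, add to $E$ the vertices of a maximal disjoint subfamily. That family becomes empty and stays empty. So this happens at most six times, and finally $|E|\leq(2K+1)^6\lceil17\sqrt\varepsilon n\rceil\leq n/K$.
\end{proof}

The sizes of $W_{ab}$ and $W_{\bar a\bar b}$ differ by at most $m+1$. By (B), these two classes are both empty or both nonempty. Note also that $k\leq m$. From now on, the constant implied by $O(m)$ is absolute and does not depend on $K$.

We next record which steps each vertex can make, in two sets $I(v),J(v)\subseteq\{0,1\}$. For $v\in W_{ab}$, put $I(v)=\{a\}$ and $J(v)=\{b\}$. Now run through all $v\in E$ and all $a$. If $v$ has an in-neighbour in $X_a\setminus E$ that is not yet reserved, \emph{reserve} one for $v$ and put $a$ into $I(v)$. Define $J(v)$ in the same way, by reserving out-neighbours in $Y_a\setminus E$. A vertex is \emph{free} if it is neither in $E$ nor reserved. At most $5m$ vertices are not free, so $I(v)$ and $J(v)$ are nonempty. Moreover:
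\begin{itemize}
\item[(C)] If $v\in E$ has a free in-neighbour in $X_a$, then $a\in I(v)$. If it has a free out-neighbour in $Y_b$, then $b\in J(v)$.
\item[(D)] If $I(v)=\{a\}$, then $v$ receives arcs from all but at most $6m$ vertices of $X_a$. If $J(v)=\{b\}$, then $v$ sends arcs to all but at most $6m$ vertices of $Y_b$.
\end{itemize}
Here (D) follows from (A) when $v\notin E$, and from (C) and $\delta^0(D)\geq n/2$ when $v\in E$. A \emph{new} vertex is a free vertex not used so far. We shall only ask for $O(m)$ new vertices, so (B) supplies them in any nonempty class, and also as the ends of an $ab$-arc if one exists.

A \emph{state} of $v$ is a pair $(a,b)\in I(v)\times J(v)$, and its \emph{value} is $b-a$. An $ab$-arc also has value $b-a$. The \emph{block} of a vertex $v\in E$ in state $(a,b)$ is the path $xvz$, where $x\in X_a$ and $z\in Y_b$ are its reserved in- and out-neighbour.

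\begin{definition}
In a cyclic sequence of distinct vertices, let $v^-$ and $v^+$ be the predecessor and successor of $v$. Call $v$ a \emph{joint} if $v\notin E$, $J(v^-)=I(v)$ and $J(v)=I(v^+)$. A joint in $X_b$ is a \emph{$b$-joint}. The sequence is a \emph{ring} if $v\to v^+$ whenever neither $v$ nor $v^+$ is a joint. A ring is \emph{two-sided} if it has both a $0$-joint and a $1$-joint.
\end{definition}

For example, a single vertex of $W_{aa}$ is a ring, and so is a vertex of $W_{01}$ together with a vertex of $W_{10}$. A path from $x\notin E$ to $z\notin E$ can be \emph{closed} to a ring by appending $s\geq1$ new vertices from $W_{a_0a_1},W_{a_1a_2},\ldots,W_{a_{s-1}a_s}$, where $J(z)=\{a_0\}$ and $I(x)=\{a_s\}$. The appended vertices are joints. Two disjoint rings that each have a $b$-joint can be \emph{merged} into one ring by exchanging the successors of these two joints. Merging does not change which vertices are joints.

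\begin{lemma}\label{repair}
Suppose that $V$ is partitioned into rings $C_1,\ldots,C_k$ with $w_i\in C_i$ and $|C_i|=n_i$, and that all but $O(m)$ vertices are joints. Then $D$ has the cycles required by Theorem \ref{cycles}.
\end{lemma}

\begin{proof}
Exchanging the positions of two joints of the same class preserves the hypotheses. If a consecutive pair is not an arc, then it contains a joint $v$, say in $W_{ab}$. We look for a joint $u\in W_{ab}\setminus\{v^-,v,v^+\}$ with $u^-,u^+\notin E$ and
\[
v^-\to u\to v^+,\qquad u^-\to v\to u^+.
\]
For a joint $u\in W_{ab}$ with $u^-,u^+\notin E$, we have $u^-\in X_a$ and $u^+\in Y_b$. So by (D) each requirement excludes only $O(m)$ vertices, and by (B) a suitable $u$ exists. Exchanging $u$ and $v$ reduces the number of consecutive pairs that are not arcs. Repeat until none is left.
\end{proof}

To obtain the exact lengths we use the following observation.

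\begin{fact}\label{pack}
Suppose that some objects have sizes in $\{1,\ldots,10\}$, and that at least $10k$ of them have size $1$. If nonnegative integers $d_1,\ldots,d_k$ add up to the total size, then the objects can be split into groups of total sizes $d_1,\ldots,d_k$.
\end{fact}

\begin{proof}
Place the objects of size $1$ last. Until then, some group always has room at least $10$.
\end{proof}

The bound on $\delta^+(D)+\delta^-(D)$ enters through the inequality
\begin{equation}\label{degree}
\sum_{v\in V}\bigl([x\to v]+[v\to z]-1\bigr)\geq k\qquad\text{for all }x,z\in V.
\end{equation}
Accordingly, put
\[
g_{ab}(v)=[a\in I(v)]+[b\in J(v)]-1.
\]
If $x\in X_a$ and $z\in Y_b$ are free, then by (C) the term of each $v\in E$ in \eqref{degree} is at most $g_{ab}(v)$. The values of the states of any vertex $v$ are exactly the integers from $-g_{10}(v)$ to $g_{01}(v)$.

\begin{lemma}\label{balance}
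\textup{(i)} If $a\neq b$ and there is no $ab$-arc, then $g_{ab}(V)\geq k$. If also $W_{00}\neq\emptyset$, then $g_{ab}(V)\geq k+2$.

\textup{(ii)} Let $U\subseteq V$ with $|V\setminus U|=O(m)$. Suppose that $g_{ab}(U)\geq0$ whenever $a\neq b$ and there is no $ab$-arc. Then $U$ can be \emph{balanced}: one can choose a state for each vertex of $U$, and $O(m)$ disjoint crossing arcs on free vertices of $U$, so that all their values add up to $0$.
\end{lemma}

\begin{proof}
(i) Take free $x\in X_a$ and $z\in Y_b$. As there is no $ab$-arc, the term of $v$ in \eqref{degree} is at most $g_{ab}(v)$ for $v\notin E$ as well. If $W_{00}\neq\emptyset$, take $x\in W_{aa}$ and $z\in W_{bb}$. Then the terms of $x$ and $z$ are $-1$, whereas $g_{ab}(x)=g_{ab}(z)=0$.

(ii) The total value of the states can be any integer from $-g_{10}(U)$ to $g_{01}(U)$. These integers are $O(m)$ in absolute value, since $|W_{01}|$ and $|W_{10}|$ differ by at most $m+1$. If $0$ is not among them, then $g_{ab}(U)<0$ for some $a\neq b$. In that case $ab$-arcs exist, and by (B) we can make up the difference with them.
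\end{proof}

When $W_{ab}$ is empty we need a substitute for its vertices. An \emph{$ab$-connector for} a root $w$ is a path $xyz$ in which $x\in X_a$ and $z\in Y_b$ are free, and $y$ is free or in $E\setminus R$. We also require that $w\to x$ if $J(w)=I(x)$, and that $z\to w$ if $J(z)=I(w)$. By (D), these two requirements exclude only $O(m)$ choices of $x$ and of $z$. Put
\[
L_{ab}=2[a\neq b]+\sum_{w\in R}\bigl(1-g_{ab}(w)\bigr),
\]
and note that each summand lies in $\{0,1,2\}$.

\begin{lemma}\label{connectors}
Suppose that $W_{ab}=W_{\bar a\bar b}=\emptyset$. Let the roots request, in total, $q_{ab}\leq L_{ab}$ connectors of type $ab$ and $q_{\bar a\bar b}\leq L_{\bar a\bar b}$ connectors of type $\bar a\bar b$, where $q_{ab}+q_{\bar a\bar b}\leq(L_{ab}+L_{\bar a\bar b})/2$. Then all requests can be met by disjoint connectors.
\end{lemma}

\begin{proof}
Serve the requests one at a time, starting with all those of the type with the smaller $L$. By symmetry, consider a request of type $ab$. Fewer than $L_{ab}$ connectors have been chosen before it. All but $O(m)$ vertices of $X_a$ are available as $x$, and all but $O(m)$ vertices of $Y_b$ are available as $z$.

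Suppose first that $D-E$ has a path of length $2$ from $X_a$ to $Y_b$. Its middle vertex lies in $W_{\bar ab}$ or in $W_{a\bar b}$. In the first case its first arc is an $a\bar a$-arc. By (B) we can choose an $a\bar a$-arc $xy$ with $x$ available and $y$ new. Then $y\in Y_{\bar a}\setminus E=W_{\bar ab}$, so $y$ has an available out-neighbour $z$ by (A). In the second case we likewise choose a $\bar bb$-arc $yz$, and then an available in-neighbour $x$ of $y\in W_{a\bar b}$.

Now suppose that there is no such path, and take any distinct available $x$ and $z$. The terms of the non-roots in \eqref{degree} add up to at least $k-g_{ab}(R)$. If $a\neq b$, then $z\in W_{bb}$, so an arc $xz$ would extend to such a path by (A). In that case the terms of $x$ and $z$ are therefore both $-1$. Hence at least $L_{ab}$ non-roots $y$ satisfy $x\to y\to z$. They all lie in $E$, and each earlier connector has at most one vertex in $E$, so one of them is unused.
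\end{proof}

It remains to construct the rings required by Lemma \ref{repair}. Connectors are always chosen before the other new vertices. A ring without a root is called a \emph{piece}, and $n_i-|C_i|$ is the \emph{deficit} of the ring $C_i$ through $w_i$. Only the vertices of $E$, of blocks, of connectors and of chosen crossing arcs will fail to be joints, and there are $O(m)$ of these.

\bigskip
\noindent\textbf{Case 1. $W_{01}$ and $W_{10}$ are nonempty.}

Assume that $n_1$ is the largest length, so $n_1\geq M_0$. For $i\geq2$, let $\ell_i=n_i$ if $n_i\leq7$. Otherwise let $\ell_i\in\{6,7\}$ have the parity of $n_i$. Call a root \emph{full} if it has all four states. The values of the states of any other root differ by at most $1$.

\medskip
\noindent\textbf{Step 1. Rings through the roots.} For $i\geq2$ we build disjoint rings $C_i\ni w_i$ of length $\ell_i$, two-sided whenever $\ell_i\geq6$.

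If all four classes are nonempty, give $w_i$ any state, of value $0$ if $w_i$ is full. Close its block with $\ell_i-3$ new vertices. When $\ell_i\geq6$, take the first of them in $X_0$ and the second in $X_1$.

Otherwise $W_{00}=W_{11}=\emptyset$. Then the block of $w_i$ can be closed to a ring of length $\ell_i$ exactly when the value of its state has the parity of $\ell_i-1$. Do this whenever $w_i$ has such a state, giving the full roots that need an odd value the values $+1$ and $-1$ alternately. Any other $w_i$ has a single state $(a,b)$, and $b-a$ has the parity of $\ell_i$. It requests a $\bar b\bar b$-connector $xyz$. As $I(x)=J(z)=\{b\}$, the sequence $w_ixyz$ followed by $\ell_i-4$ new vertices from alternate classes forms a ring. Lemma \ref{connectors} applies, because each requesting root contributes at least $1$ to $L_{\bar b\bar b}$ and exactly $2$ to $L_{00}+L_{11}$. If $\ell_i\geq6$, either construction gives two consecutive joints, so $C_i$ is two-sided.

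\medskip
\noindent\textbf{Step 2. Balancing.} If $C_i$ contains a connector, let $v$ be its middle vertex and put $h=0$. Otherwise let $v=w_i$ and let $h$ be the value of its state. Every other vertex of $C_i$ has a single state, and the values of these states telescope to $-h$. Therefore
\[
g_{01}(C_i)=g_{01}(v)-h\qquad\text{and}\qquad g_{10}(C_i)=g_{10}(v)+h.
\]
Both numbers are at most $1$ unless $v$ is a full root with $h=\pm1$, in which case they are $1-h$ and $1+h$. These signs alternate, so $\sum_{i\geq2}g_{ab}(C_i)\leq(k-1)+1=k$ for $a\neq b$. By Lemma \ref{balance}, we can balance the set $U=V\setminus\bigcup_{i\geq2}C_i$.

\medskip
\noindent\textbf{Step 3. Merging.} Close the block of each vertex of $U\cap E$, and each chosen crossing arc, with two or three new vertices of $W_{01}\cup W_{10}$. This gives two-sided rings of length at most $6$. Let $C_1$ be the one through $w_1$. The values on each of these rings telescope to $0$. So the uncovered vertices include equally many from $W_{01}$ and $W_{10}$, and they split into pieces of length $1$ or $2$.

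Merge pieces of odd length in pairs for as long as possible. Among any three pieces, two can be merged, so at most two odd pieces remain. Merge these into $C_1$, after which $|C_1|\leq16\leq n_1$. All pieces now have even length at most $10$, and all but $O(m)$ vertices lie in pieces of length $2$. The deficits add up to the total length of the pieces. They are even for $i\geq2$, and hence also for $i=1$. Apply Fact \ref{pack} with all lengths and deficits halved, and merge the $i$th group of pieces into $C_i$. This is possible because every ring with positive deficit is two-sided. Lemma \ref{repair} completes Case 1.

\bigskip
\noindent\textbf{Case 2. $W_{01}=W_{10}=\emptyset$.}

Now $W_{00}$ and $W_{11}$ are nonempty. Call $w_i$ \emph{small} if $n_i\leq20$, and \emph{large} otherwise. Divide a circle of circumference $n$ into intervals of lengths $n_1,\ldots,n_k$. The points within distance $Kk$ of an end of an interval have measure at most
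\[
\sum_i\min\{n_i,2Kk\}\leq2Kn/M_0<n/2.
\]
So some diameter has neither of its ends among these points. A root is \emph{cut} if its interval contains an end of this diameter. There are at most two cut roots, and they are large. Number the two semicircles $0$ and $1$, in an order to be chosen below. The \emph{side} of an uncut root is the number of the semicircle containing its interval. For each $a$,
\begin{equation}\label{side}
\sum_{w_i\text{ on side }a}n_i\leq n/2-Kk.
\end{equation}

\noindent\textbf{Step 1. Rings through the roots.} We build disjoint rings $C_i\ni w_i$ by the following rules.
\begin{itemize}
\item[(a)] If $w_i$ is small and has a state $(a,a)$, close its block in $W_{aa}$ to length $n_i$. If $w_i$ is large, lies on side $a$ and has the state $(a,a)$, close its block in $W_{aa}$ to length $4$.
\item[(b)] Any other small root has a single state $(b,a)$, with $a\neq b$. It requests an $ab$-connector $xyz$. Its ring is $w_ixyz$ followed by $n_i-4$ new vertices of $W_{bb}$.
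\item[(c)] Any other large root takes a state $(b,a)$ with $a\neq b$, if it has one, and requests an $ab$-connector. If it has none, then it has a single state, and it requests a $01$-connector and a $10$-connector. Its block and its connectors, in a suitable order and each followed by one new vertex, form a two-sided ring of length at most $12$.
\end{itemize}

We check the hypotheses of Lemma \ref{connectors}. A root $w$ requests at most one $ab$-connector, and does so only if $g_{ab}(w)\leq0$ or $w$ is cut. Hence $q_{ab}\leq L_{ab}$. Put $r(w)=4-|I(w)|-|J(w)|$, so that $L_{01}+L_{10}=4+r(R)$. A cut root makes at most $1+r(w)/2$ requests. Summed over the two numberings of the semicircles, an uncut root makes at most $r(w)$ requests. Indeed, it makes none if $r(w)=0$, at most $0+1$ if $r(w)=1$, and at most $0+2$ or $1+1$ if $r(w)=2$. So one of the numberings gives $q_{01}+q_{10}\leq2+r(R)/2$, as required.

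Among all ways to meet the requests, choose one with as many \emph{rigid} connectors as possible. Here an $ab$-connector is rigid if $(a,b)$ is the only state of its middle vertex.

\medskip
\noindent\textbf{Step 2. Balancing.} Let $U=V\setminus\bigcup_iC_i$, so $|V\setminus U|\leq20k$. Suppose that $a\neq b$ and there is no $ab$-arc. We claim that $g_{ab}(U)\geq0$. This is clear unless some $v\in U$ has $g_{ab}(v)=-1$, which means that $(b,a)$ is its only state. Then $v\in E\setminus R$, and by (D) any of the chosen $ba$-connectors could be replaced by one through $v$. So they are all rigid, and their middle vertices have $g_{ab}=-1$. As $g_{ab}$ vanishes outside $E$, Lemma \ref{balance}(i) gives
\[
g_{ab}(U)\geq k+2-g_{ab}(R)-q_{ab}=L_{ab}-q_{ab}\geq0.
\]

We can therefore balance $U$. Among the chosen states and crossing arcs, some number $t$ have value $+1$ and equally many have value $-1$. We may assume that
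\begin{equation}\label{supply}
t\geq k,\quad\text{or for each $a$ at least $n/2-30k$ vertices of $U$ are in state $(a,a)$.}
\end{equation}
Indeed, suppose that $t<k$ and the second alternative fails for $a$. As $\delta^0(D)\geq n/2$, a free vertex of $W_{aa}$ then has an out-neighbour $y\in U$ and an in-neighbour $y'\in U\setminus\{y\}$, both in state $(\bar a,\bar a)$. If $y\in E$, then by (C) we may change its state to $(a,\bar a)$. If $y\notin E$, then an $a\bar a$-arc exists, and we add one on new vertices. In the same way $y'$ yields a state or an arc of the opposite value. This keeps the balance and increases $t$, so \eqref{supply} holds after at most $k$ repetitions.

\medskip
\noindent\textbf{Step 3. Merging.} Consider the chosen crossing arcs and the blocks of the vertices of $U\cap E$. Pair those of value $+1$ with those of value $-1$. With one new vertex from each of $W_{00}$ and $W_{11}$, each pair forms a two-sided piece of length at most $8$. Close each remaining block with one new vertex, and let each uncovered vertex be a piece of length $1$. If $t\geq k$, merge one two-sided piece into the ring of each large root treated by rule (a). Every ring with positive deficit is then two-sided.

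Split the pieces into families $\mathcal P_0$ and $\mathcal P_1$ so that each piece in $\mathcal P_a$ has an $a$-joint. We claim that the rings $C_i$ with no $\bar a$-joint have total deficit at most the total length of $\mathcal P_a$. If $t\geq k$, this deficit is $0$. If $t<k$, it is at most $n/2-Kk$ by \eqref{side}. In that case the two-sided pieces cover fewer than $8k$ vertices, so $\mathcal P_a$ has total length at least $n/2-38k$ by \eqref{supply}. This proves the claim.

The deficits add up to the total length of all pieces. By the claim, we can write the deficit of each $C_i$ as a sum $d_i^0+d_i^1$ of nonnegative integers, so that $\sum_id_i^a$ is the total length of $\mathcal P_a$, and $d_i^a=0$ unless $C_i$ has an $a$-joint. Each family contains at least $Km-O(m)\geq10k$ pieces of length $1$. Apply Fact \ref{pack} to each family, and merge the two $i$th groups into $C_i$. Lemma \ref{repair} completes Case 2, and with it the proof of Theorem \ref{cycles}. \qed

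\section{Concluding remarks}

In the extremal case, the bound on $\sum_i\min\{n_i,k\}$ is needed in full only to find the diameter in Case 2. The rest of Subsection 3.2 uses just $n\geq M_0k$. The example in Section 1 shows that the degree bound $n/2+k$ can fail for unrestricted lengths once $k$ is about $\sqrt n$. This suggests the following question.

\begin{problem}
For $k$ between $\sqrt n$ and a small constant multiple of $n$, what is the least semi-degree that makes every digraph of order $n$ arbitrary Hamiltonian $H$-linked, for all $H$ with $k$ arcs and no isolated vertices?
\end{problem}

\end{document}
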